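# Sparse certificates for higher connectivity in directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex digraph has a subgraph with $O(kn\log n)$ edges that has the same $i$-edge-connected components for all $i\le k$. This is a directed analogue of the Nagamochi–Ibaraki theorem, optimal up to the factor $\log n$. The previous bounds were $O(k4^kn\log n)$ and $O(n\sqrt{kn})$. We also prove that $O(k2^kn\log n)$ edges suffice to preserve the strongly connected components under any $k$ edge failures. This lowers the base of the exponential from 4 to the optimal value 2.

## 1. Introduction

Digraphs are finite and loopless, and may have parallel edges. Throughout, $k\ge1$ and logarithms are to base 2. Let $\lambda_G(s,t)$ be the largest $r$ such that $G$ has $r$ edge-disjoint paths from $s$ to $t$ and also has $r$ edge-disjoint paths from $t$ to $s$. A spanning subgraph $H$ of $G$ is

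- a *$k$-connectivity preserver* if $\min(\lambda_H(s,t),k)=\min(\lambda_G(s,t),k)$ for all $s\ne t$;
- a *$k$-fault-tolerant preserver* if $H-F$ and $G-F$ have the same strongly connected components (SCCs) for every set $F$ of at most $k$ edges.

### Previous results

In undirected graphs, both kinds of preserver have worst-case size $\Theta(kn)$ [NI].

In digraphs, $k$-connectivity preservers of size $O(kn)$ were known when $G$ is itself $k$-edge-connected (Dalmazzo and Mader; see [HSW]) and when $k\le2$ [GILP]. For general $k$, Chakraborty and Choudhary [CC] gave fault-tolerant preservers of size $\tilde O(k2^kn^{2-1/k})$. These are also $(k+1)$-connectivity preservers. The best previous upper bounds are due to Hoppenworth, Saranurak and Wang [HSW].

| | Lower bound | Upper bounds of [HSW] | This paper |
|---|---|---|---|
| $k$-connectivity | $\Omega(kn)$ | $O(k4^kn\log n)$ and $O(n\sqrt{kn})$ | $O(kn\log n)$ |
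| $k$ failures | $\Omega(2^kn)$ [BCR, CC]; $\Omega(n\log n)$ for $k\ge2$ [LF] | $O(k4^kn\log n)$ | $O(k2^kn\log n)$ |

The lower bounds hold for $n$ large enough in terms of $k$. The authors of [HSW] identify the first row as the only variant of connectivity preservers in their classification without tight bounds. No bound of the form $\mathrm{poly}(k)\,n^{3/2-\varepsilon}$ was known for it. In the second row they leave open the logarithmic factor and the constant in the exponent. Lee and Fan [LF] recently showed that the logarithmic factor is necessary.

### New results

**Theorem 1.** Every edge-minimal $k$-connectivity preserver of an $n$-vertex digraph has at most $112\,kn\log n$ edges. One can be found in deterministic polynomial time.

Define *$k$-vertex-connectivity preservers* in the same way, using internally vertex-disjoint paths.

**Theorem 2.** Every edge-minimal $k$-vertex-connectivity preserver has $O(k^3n\log n)$ edges.

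**Theorem 3.** Every edge-minimal $k$-fault-tolerant preserver has at most $(4k+6)\,2^kn\log n$ edges.

Theorem 1 determines the optimal size within a factor $O(\log n)$ for all $k<n$. It removes the factor $4^k$ from the first bound of [HSW], and improves their second bound whenever $k=o(n/\log^2n)$. Theorem 3 settles the constant in the exponent. We do not decide whether the factor $\log n$ in Theorem 1 or the factor $k$ in Theorem 3 can be removed.

### Method

Our final count (Lemma 4) is a classical charging argument, like the one that Adjiashvili, Bindewald and Michaels [ABM] use for robust assignment. They pay for an edge when it joins two different components, and charge it to the smaller one. Each charge is bounded by a budget attached to the star of a single vertex. By doubling, each vertex is charged at most $\log n$ times.

We partition the vertices from the top down. Our bound per vertex comes from an uncrossing lemma (Lemma 5). The main work is to construct the partition (Section 4).

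Lemma 5 extends the degree bound in Lovász's theorem on flames [Lo] to varying terminals. The "small sides" of Section 4 are inspired by directed tree-width [JRST]. Section 5 uses the sampling idea of Chuzhoy and Khanna [CK]. Section 6 uses the unbreakable sets of [HSW] and a theorem of [BCR]. Theorems 1 and 2 rely on no outside result except Menger's theorem.

## 2. The charging scheme

For an edge set $\mathcal C$ and a vertex set $X$, let $\mathcal C[X]$ be the set of edges of $\mathcal C$ with both ends in $X$. Given a partition of $X$, call a vertex *light* if its part has size at most $|X|/2$.

**Lemma 4.** Suppose that every $X$ with $|X|\ge2$ has a partition into at least two nonempty parts such that the number of edges of $\mathcal C[X]$ joining different parts is at most $c$ times the number of light vertices. Then $|\mathcal C[X]|\le c|X|\log|X|$ for every nonempty $X$.

*Proof.* Partition recursively down to singletons. Each edge joins different parts at exactly one step. At each step, spread these edges evenly over the light vertices. Whenever a vertex is charged, it receives at most $c$ and the size of its part at least halves. ∎

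## 3. Critical edges

Fix a digraph $H=(V,E)$. For $S\subseteq V$, put $\bar S=V\setminus S$, and let $d(S)$ be the number of edges leaving $S$. We have the standard identity

$$d(S)+d(T)=d(S\cap T)+d(S\cup T)+d(S,T), \tag{1}$$

where $d(S,T)$ counts the edges between $S\setminus T$ and $T\setminus S$ in either direction.

Write $u_e$ for the tail and $v_e$ for the head of an edge $e$. Call $e$ *critical* if $\lambda_{H-e}(s,t)<\lambda_H(s,t)\le k$ for some $s\ne t$. Deleting an edge lowers $\lambda$ by at most one. Hence every edge of an edge-minimal $k$-connectivity preserver is critical in that preserver.

By Menger's theorem, each critical edge $e$ has a *witness* $(s_e,t_e,A_e,r_e)$ satisfying:

- **(W1)** $s_e,u_e\in A_e$, $\;t_e,v_e\notin A_e$, and $d(A_e)=r_e\le k$.
- **(W2)** If $S$ contains exactly one of $s_e,t_e$, then $d(S)\ge r_e$ and $d(\bar S)\ge r_e$.

Fix an arbitrary witness for each critical edge, and put $B_e=\bar A_e$. Applying (W2) to $S\cap A_e$ or to $S\cup A_e$ in (1) gives

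$$s_e\in S\ \Longrightarrow\ d(S\cup A_e)\le d(S), \tag{2}$$

$$t_e\notin S\ \Longrightarrow\ d(S\cap A_e)\le d(S)-d(S,A_e). \tag{3}$$

We say that $e$ *crosses* $S$ if exactly one end of $e$ lies in $S$. We say that $S$ *inverts* $e$ if $t_e\in S$ and $s_e\notin S$. In that case $r_e\le d(S)$.

**Duality.** Reverse all edges and exchange $u_e\leftrightarrow v_e$, $s_e\leftrightarrow t_e$ and $A_e\leftrightarrow B_e$. This preserves (W1) and (W2). The set $\bar S$ in the reversed graph has the same value of $d$, and inverts the same edges, as $S$ in $H$.

**Lemma 5 (star lemma).** Let $S\subseteq V$ and $x\in V$.

(a) At most $d(S)$ critical edges $e$ with tail $x$ have $t_e\notin S$ and an end in $S$.

(b) At most $d(S)$ critical edges $e$ with head $x$ have $s_e\in S$ and an end outside $S$.

*Proof.* Part (b) is dual to (a). Let $Q$ be any set of edges as in (a).

Suppose $x\in S$. Intersect $S$ successively with the sets $A_e$, $e\in Q$. By (3), the value of $d$ never increases. The final set contains $x$ and no head of an edge of $Q$. Thus $|Q|\le d(S)$.

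Suppose $x\notin S$, so that all heads of edges of $Q$ lie in $S$. We use induction on $|Q|$, the empty case being trivial. Pick $e\in Q$ and let $Q'=\{f\in Q:v_f\in A_e\}$. Then $e\notin Q'$. Every edge of $Q\setminus Q'$ goes from $A_e\setminus S$ to $S\setminus A_e$. The induction hypothesis applies to $Q'$ and $S\cap A_e$, so (3) gives

$$|Q'|\le d(S\cap A_e)\le d(S)-|Q\setminus Q'|.\qquad∎$$

**Corollary 6.** For any $S,Y\subseteq V$, at most $2d(S)|Y|$ critical edges have both ends in $Y$, cross $S$, and are not inverted by $S$.

*Proof.* Such an edge has $t_e\notin S$ or $s_e\in S$. Apply Lemma 5(a) or (b), respectively. ∎

**Lemma 7.** For any $S,X\subseteq V$, at most $2k|X|$ critical edges have both ends in $X$, are inverted by $S$, and satisfy $r_e=d(S)$.

*Proof.* Let $Q\neq\emptyset$ be the set of these edges. Put $r=d(S)$ and $P=\{s_e,t_e:e\in Q\}$.

We claim that a set $T$ with $d(T)<r$ contains all of $P$ or none of it. Otherwise, by (W2), there are $e,f\in Q$ with $s_e,t_e\in T$ and $s_f,t_f\notin T$. Then $S\cap T$ inverts $e$ and $S\cup T$ inverts $f$. By (1), $d(S)+d(T)\ge2r$, a contradiction.

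Fix $z\in P$. For the edges $e\in Q$ with $z\notin A_e$, the claim shows that replacing $t_e$ by $z$ gives another witness. Consider those with a given tail, and let $g$ be one of them. Lemma 5(a), applied to the new witnesses and the set $A_g$, shows that there are at most $k$. Dually, at most $k$ edges $e\in Q$ with $z\in A_e$ have a given head. ∎

## 4. A balanced partition with few crossing edges

**Proposition 8.** Let $X\subseteq V$ and $N=|X|\ge2$. Let $\mathcal E$ be the set of critical edges with both ends in $X$. There is a set $S$ with $N/4\le|S\cap X|\le3N/4$ that is crossed by at most $28kN$ edges of $\mathcal E$.

Corollary 6 would suffice if we had a balanced set $S$ with $d(S)\le k$ that inverted few edges. Steps 1 and 2 control the inverted edges. Steps 3–5 handle the case in which no suitable set exists.

Call $S\subseteq V$ *small* if $|S\cap X|<N/4$, *large* if $\bar S$ is small, and *balanced* otherwise. A union of two small sets is not large, and four small sets cannot cover $V$.

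### Step 1. Closed sets and shelters

For $j=0,1,2,\dots$ in turn, make the following two definitions.

- Let $e\in\mathcal E$ have $r_e=j$, and let $W$ be a small set containing $s_e$ and $t_e$. If $W$ is closed and $d(W)<j$, then $W$ is an *out-shelter* of $e$, of *order* $d(W)$. If $\bar W$ is closed and $d(\bar W)<j$, then $W$ is an *in-shelter* of $e$, of order $d(\bar W)$. The edge $e$ is *sheltered* if it has a shelter of either kind.
- A set $S$ with $d(S)=j$ is *closed* if it inverts no sheltered edge $e$ with $r_e\le j$.

The first definition uses closedness only for values below $j$, so the recursion is well founded. A set $S$ can invert only edges with $r_e\le d(S)$. Therefore **a set is closed exactly when it inverts no sheltered edge**. In particular, unions and intersections of closed sets are closed.

Duality replaces closed sets by their complements and exchanges the two kinds of shelter.

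**Claim A.** Let $e,f\in\mathcal E$. If $A_e$ inverts $f$, then every shelter of $f$ is a shelter of $e$. In particular, $A_e$ is closed whenever $e$ is unsheltered.

*Proof.* By duality, it suffices to consider an out-shelter $W$ of $f$. We have $d(W)<r_f\le r_e$. The set $W\cap A_e$ inverts $f$, so $d(W\cap A_e)\ge r_f>d(W)$. By (3), $t_e\in W$. By (W2), also $s_e\in W$. ∎

### Step 2. Unsheltered edges

Let $\beta$ be the minimum of $d(S)$ over closed balanced sets $S$, with $\beta=\infty$ if there are none. Every closed set $S$ with $d(S)<\beta$ is small or large.

**Claim B.** At most $2kN$ unsheltered edges $e\in\mathcal E$ have $r_e<\beta$.

*Proof.* For such an edge, $A_e$ is closed, so $A_e$ or $B_e$ is small. By duality, it suffices to show that at most $k$ of these edges have $A_e$ small and a given tail $x$.

Suppose there is at least one. Among the small closed sets containing $x$, choose $W$ with $d(W)$ minimum, and subject to this inclusion-minimal. For each edge $e$ under consideration, $d(W)\le r_e\le k$. We show that $t_e\notin W$; Lemma 5(a) then finishes the proof.

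If $d(W)<r_e$ and $t_e\in W$, then (W2) makes $W$ a shelter of $e$, which is impossible.

Suppose $d(W)=r_e$. By the choice of $W$, we have $d(W\cap A_e)\ge d(W)$. Hence $d(W\cup A_e)\le r_e<\beta$ by (1). This union is closed and not large, so it is small. Therefore $d(W\cup A_e)\ge d(W)$, and (1) gives $d(W\cap A_e)\le d(W)$. By minimality, $W\subseteq A_e$, so $t_e\notin W$. ∎

**The case $\beta\le k$.** Take a closed balanced set $S$ with $d(S)=\beta$. By Corollary 6, at most $2kN$ crossing edges are not inverted by $S$. Every inverted edge is unsheltered and has $r_e\le\beta$. Claim B bounds those with $r_e<\beta$ by $2kN$, and Lemma 7 bounds those with $r_e=\beta$ by $2kN$. This proves the proposition in this case.

**From now on assume $\beta>k$.** Then at most $2kN$ edges of $\mathcal E$ are unsheltered, and every closed set $S$ with $d(S)\le k$ is small or large.

### Step 3. Anchored edges

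For a sheltered edge $e$, let $\mu(e)<r_e$ be the least order of any of its shelters. Call a shelter of this order *best*. The edge is *out-anchored* if some best out-shelter contains $u_e$. It is *in-anchored* if some best in-shelter contains $v_e$.

**Claim C.** Suppose that $W$ is a best out-shelter of $e$ and that $e$ is not out-anchored. Then $W\cup A_e$ is closed, $d(W\cup A_e)\le\mu(e)$, and the complement $B_e\setminus W$ is small.

*Proof.* The inequality is (2). Suppose that $W\cup A_e$ inverts a sheltered edge $f$. Then $r_f\le\mu(e)$. Since $W$ is closed, $A_e$ inverts $f$. By Claim A, $e$ has a shelter of order less than $r_f\le\mu(e)$, a contradiction. So $W\cup A_e$ is closed.

If this set were small, it would be a best out-shelter containing $u_e$. Hence it is large. ∎

**Claim D.** At most $4kN$ sheltered edges are neither out-anchored nor in-anchored.

*Proof.* Let $Q$ consist of the edges of this kind that have a given head $x$ and have a best out-shelter. For each $e\in Q$, fix such a shelter $W_e$. By duality, it suffices to prove $|Q|\le2k$.

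No $e\in Q$ has a best in-shelter $W'$. Otherwise Claim C and its dual would give four small sets covering $V$:

$$W_e,\qquad B_e\setminus W_e,\qquad W',\qquad A_e\setminus W'.$$

Choose $g\in Q$ with $\mu(g)$ minimum, and let $e\in Q$. Then $\mu(g)\le\mu(e)<r_e$. If $s_e\in B_g\setminus W_g$, then Claim C and (W2) make $B_g\setminus W_g$ a best in-shelter of $e$, which we have excluded. So one of the following holds.

- $s_e\in A_g$. Since $x\notin A_g$, Lemma 5(b) allows at most $k$ such edges.
- $s_e\in W_g$. By (W2), $W_g$ is a best out-shelter of $e$. Since $e$ is not out-anchored, $u_e\notin W_g$. Lemma 5(b) again allows at most $k$ such edges. ∎

An *out-region* is an inclusion-maximal set $D$ among the small closed sets with $d(D)\le k$. Its *boundary* is the set of edges leaving it.

Dually, an *in-region* is an inclusion-maximal set $D$ among the small sets with $\bar D$ closed and $d(\bar D)\le k$. Its boundary is the set of edges entering it.

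The tail of every out-anchored edge lies in some out-region.

**Claim E.** If $e$ is out-anchored and an out-region $D$ contains $s_e$ or $t_e$, then $D$ contains $s_e$, $t_e$ and $u_e$.

*Proof.* Since $D$ is closed, $s_e\in D$. Let $W$ be a best out-shelter containing $u_e$. The set $D\cap W$ is small, closed, and contains $s_e$. If $d(D\cap W)<\mu(e)$, then (W2) would make it a shelter of smaller order. Thus $d(D\cap W)\ge d(W)$, and (1) gives $d(D\cup W)\le d(D)\le k$.

The set $D\cup W$ is closed and not large, so it is small. Maximality gives $W\subseteq D$. ∎

### Step 4. Ordering the regions

List all regions as $D_1,\dots,D_m$. A set that is a region of both types is listed once with each type. Put

$$Y_i=D_i\setminus\bigcup\{D_j: j<i,\ D_j\text{ has the same type as }D_i\}.$$

A *guard* of an out-region $D_i$ is a boundary edge of an earlier region, of either type, whose head lies in $Y_i$. For an in-region, replace "head" by "tail".

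**Claim F.** The order can be chosen so that every region has at most $2k$ guards.

*Proof.* Fill the positions from the last to the first. Suppose $p$ regions remain. The *private part* of one of them consists of its vertices that lie in no other remaining region of its type. Private parts of regions of the same type are disjoint.

The remaining regions have at most $kp$ boundary edges in total. Each such edge has its head in the private part of at most one out-region, and its tail in the private part of at most one in-region. By averaging, some region has at most $2k$ guards when placed in position $p$. ∎

Fix such an order. If the union of all regions is not small, let $J$ be the first index for which $S=D_1\cup\dots\cup D_J$ is not small. This set is a union of two small sets, so it is balanced.

Otherwise put $J=m$, and obtain $S$ from the union of all regions by adding vertices of $X$ until $|S\cap X|=\lceil N/4\rceil$. Since $N\ge2$, this set is also balanced.

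### Step 5. Counting the crossing edges

The sets $Y_i$ belonging to out-regions are disjoint, and they cover the tails of all out-anchored edges. Fix an out-region $D=D_i$, and put $Y=Y_i$ and $Z=D\setminus Y$.

**Claim G.** At most $11k|Y\cap X|$ out-anchored edges with tail in $Y$ cross $S$.

*Proof.* We count these edges in four groups, each excluding the previous ones.

1. *Edges with $v_e\notin D$.* They leave $D$, so there are at most $k$ per tail.

   If $i\le J$, all other edges lie inside $D\subseteq S$, and we are done. Assume $i>J$, so that $S=D_1\cup\dots\cup D_J$.

2. *Edges with $t_e\notin D$.* By Lemma 5(a), there are at most $k$ per tail.

   For every remaining edge, Claim E gives $s_e,t_e\in D$. It also shows that neither vertex lies in an earlier out-region, since $u_e$ does not. Thus $s_e,t_e\in Y$.

3. *Edges with $v_e\in Z$.* An edge of $H$ that leaves $Z$ either leaves $D$ or has its head in $Y$. In the second case it leaves an earlier out-region, so it is a guard. Thus $d(Z)\le3k$. Since $t_e\notin Z$, Lemma 5(a) gives at most $3k$ edges per tail in this group.

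4. *The remaining edges.* They have $u_e,v_e,s_e,t_e\in Y$. Let $I$ be the union of the in-regions among $D_1,\dots,D_J$. Then $\bar I$ is closed and $Y\cap S=Y\cap I$. Put
   $$T=Z\cup(Y\setminus I).$$
   An edge of $H$ that leaves $T$ either leaves $D$ or has its head in $Y\cap I$. In the second case it is a guard: if its tail is in $Z$, it leaves an earlier out-region, and if its tail is in $Y\setminus I$, it enters an earlier in-region. Thus $d(T)\le3k$.

   On $Y$, the sets $T$, $\bar I$ and $\bar S$ coincide. Each edge of this group therefore crosses $T$. It is not inverted by $T$, because it is sheltered and $\bar I$ is closed. By Corollary 6, the group has at most $6k|Y\cap X|$ edges.

The total is at most $(1+1+3+6)\,k|Y\cap X|$. ∎

Summing over out-regions, at most $11kN$ out-anchored edges cross $S$. The construction of Step 4 is self-dual, so the same bound holds for in-anchored edges. Together with Claims B and D, at most $(2+4+11+11)kN=28kN$ edges of $\mathcal E$ cross $S$. This proves Proposition 8. ∎

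**Proof of Theorem 1.** The smaller of $X\cap S$ and $X\setminus S$ in Proposition 8 has at least $N/4$ vertices. Lemma 4 therefore applies with $c=112k$. It shows that

$$\text{every $n$-vertex digraph has at most }112\,kn\log n\text{ critical edges.} \tag{4}$$

All edges of an edge-minimal preserver are critical, which gives the size bound. To find such a preserver, start with $G$ and delete edges one at a time as long as the result remains a preserver. Each test takes $O(n^2)$ maximum-flow computations. ∎

## 5. Vertex connectivity

**Proof of Theorem 2.** Let $H$ be an edge-minimal $k$-vertex-connectivity preserver. By minimality and Menger's theorem, for each edge $e$ there are vertices $s,t$ and an integer $r\le k$ such that:

- $H$ has $r$ internally disjoint paths in each direction between $s$ and $t$;
- there are $Z\subseteq V\setminus\{s,t\}$ and $F\subseteq E(H)$ with $|Z|+|F|=r-1$ such that $H-e-Z-F$ has no path from $s$ to $t$.

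Put each vertex into a random set $T$ independently with probability $p=1/(k+1)$. Form $H_T$ by replacing each vertex $x\notin T$ with an edge $x^-\to x^+$. The old edges into $x$ now enter $x^-$, and the old edges out of $x$ leave $x^+$.

Suppose that $s,t\in T$ and $Z\cap T=\emptyset$. Then $\lambda_{H_T}(s,t)\ge r$. Deleting $F$ and the edges $x^-\to x^+$ for $x\in Z$ shows that $\lambda_{H_T-e}(s,t)\le r-1$. Hence $\lambda_{H_T}(s,t)=r$, and $e$ is critical in $H_T$.

This event has probability at least $p^2(1-p)^{k-1}\ge 1/(3(k+1)^2)$. The graph $H_T$ has at most $2n$ vertices. Taking expectations in (4) gives

$$|E(H)|\le 3(k+1)^2\cdot112k\cdot2n\log(2n).\qquad∎$$

## 6. Fault tolerance

We use the following theorem of Baswana, Choudhary and Roditty.

**Theorem [BCR].** For every digraph, source $\sigma$ and $k\ge1$, there is a spanning subgraph with all in-degrees at most $2^k$ that preserves the set of vertices reachable from $\sigma$ after any failure of at most $k$ edges.

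For $\sigma\ne\tau$, call an edge $e$ *essential for $(\sigma,\tau)$* if there is a set $F$ of at most $k$ edges such that $\sigma$ reaches $\tau$ after deleting $F$, but not after deleting $F\cup\{e\}$. The subgraph in the theorem contains every essential edge. Applying it to a graph and to its reverse gives:

$$\text{at most $2^k$ edges essential for $(\sigma,\tau)$ enter $\tau$, and at most $2^k$ leave $\sigma$.} \tag{5}$$

Subdividing all edges shows that (5) also holds when there are parallel edges.

**Proof of Theorem 3.** Let $H=(V,E)$ be an edge-minimal $k$-fault-tolerant preserver. For each edge $e$, there is a set $F$ of at most $k$ other edges such that $e$ lies on a cycle of $H-F$, while $u_e$ does not reach $v_e$ in $H-F-e$.

Let $A_e$ be the set reachable from $u_e$ in $H-F-e$, and put $B_e=\bar A_e$. The edges leaving $A_e$ are $e$ and a set $F_e\subseteq F$. There is a path from $v_e$ to $u_e$ that avoids all of them. We use only these last two properties, which are preserved by reversing $H$ and exchanging $A_e$ with $B_e$.

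*The partition.* Fix $X\subseteq V$ with $N=|X|\ge2$. Choose $U\subseteq V$ of minimum size such that every SCC of $H-U$ contains at most $N/2$ vertices of $X$. As in [HSW], the set $U$ is unbreakable:

$$d(S)\le k+1\ \Longrightarrow\ \min(|S\cap U|,|\bar S\cap U|)\le k+1. \tag{6}$$

To see this, choose $L\in\{S,\bar S\}$ with $|L\cap X|\le N/2$. Let $U'$ consist of $U\setminus L$ and the tails of the edges leaving $S$. Each SCC of $H-U'$ lies in $L$ or in $\bar L$. In the second case it avoids $U$, so it lies in an SCC of $H-U$. Thus $U'$ is also a valid choice. Hence $|U'|\ge|U|$, which gives $|L\cap U|\le k+1$.

Partition $X$ into the singletons of $X\cap U$ and the nonempty intersections of $X$ with the SCCs of $H-U$. Every vertex of $X$ is light. Call an edge *external* if it joins two different parts. Every cycle through an external edge meets $U$.

By (6), every edge has $|A_e\cap U|\le k+1$ or $|B_e\cap U|\le k+1$. We count the external edges with $|A_e\cap U|\le k+1$; the other case follows by reversal. There are two types.

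*Type 1: $H[B_e]$ contains a path, possibly of length zero, from $v_e$ to $U$.*

Fix a tail $x$ and one such edge $g$ with tail $x$. Let $R$ consist of $A_g\cap U$ and the heads of the edges leaving $A_g$. Then $|R|\le2k+2$.

Let $e$ be any Type 1 edge with tail $x$. Follow $e$, and then its path in $H[B_e]$ to $U$. This walk starts in $A_g$, so it either leaves $A_g$ or ends in $A_g\cap U$. In both cases it visits a vertex $z\in R\cap B_e$.

Now $x$ reaches $z$ in $H-F_e$, but not in $H-F_e-e$. So $e$ is essential for $(x,z)$. By (5), at most $(2k+2)2^k$ Type 1 edges have tail $x$.

*Type 2: there is no such path.*

Let $Q$ be the set of Type 2 edges with a given head $x$. Form $H'$ by redirecting the edges of $Q$ to a new vertex $x'$ and deleting all other edges entering $x$. We show that every $e\in Q$ is essential for $(x,x')$ in $H'$.

A simple path from $x$ to $u_e$ in $H-F_e$ uses no edge entering $x$. Followed by $e$, it shows that $x$ reaches $x'$ in $H'-F_e$.

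Suppose that $H'-F_e-e$ also has a path from $x$ to $x'$. In $H$, this is a cycle through $x\in B_e$ that uses no edge leaving $A_e$. It therefore lies inside $B_e$. Its last edge belongs to $Q$ and is external, so the cycle meets $U$. Then $e$ is of Type 1, a contradiction. By (5), $|Q|\le2^k$.

Including the reversed case, there are at most $2(2k+3)2^kN$ external edges. Lemma 4 with $c=(4k+6)2^k$ completes the proof. ∎
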